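\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Twisted cocycles and two families of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadrelli introduced two families of pro-$p$ groups, with a relation
involving an iterated commutator, and stated that none of their members is
an absolute Galois group. We show that the statement is false in one case,
and we give a short proof in all the others. The proof evaluates the
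relation on 1-cocycles with values in $\Z_p[\zeta_p]$, which are supplied by
Kummer theory and Shapiro's lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime $p$, and write $G_{\K}(p)$ for the Galois group of the maximal
$p$-extension $\K(p)$ of a field $\K$. We call a pro-$p$ group
{\sl realizable} if it is isomorphic to $G_{\K}(p)$ for some field $\K$
containing a root of unity of order $p$. Explicit groups that are not
realizable were found, among others, in \cite{BLMS,CEM,EQ}. This note is
concerned with the two families introduced by C.~Quadrelli in \cite{Q}.

Put $[g,h]=g^{-1}h^{-1}gh$, and define $[g,_1h]=[g,h]$ and
$[g,_{n+1}h]=[[g,_nh],h]$. Let $F$ be the free pro-$p$ group on
$x_1,\ldots,x_d$, with $d\geq3$. Let $S$ be its closed subgroup generated by
$x_3,\ldots,x_d$, and let $S'$ and $S''$ be the first and second closed
derived subgroups of $S$. The groups in question are
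\begin{equation}\label{eq:G}
 G=\langle\:x_1,\ldots,x_d\:\mid\:r_0,r_1,\ldots,r_\nu\:\rangle,
 \qquad \nu\geq0,\quad r_1,\ldots,r_\nu\in S',
\end{equation}
where $r_0$ is of one of two types:
\begin{itemize}
 \item[(i)] $d$ is odd and
 $r_0=x_1^q\,[x_1,_nx_2]\,[x_2,x_3][x_4,x_5]\cdots[x_{d-1},x_d]\,s$;
 \item[(ii)] $d$ is even and
 $r_0=x_1^q\,[x_1,_nx_2]\,[x_3,x_4][x_5,x_6]\cdots[x_{d-1},x_d]\,s$.
\end{itemize}
Here $n\geq2$, $s\in S''$, and $q=p^f$ with $1\leq f\leq\infty$, where
$p^\infty=0$, and $f\geq2$ if $p=2$.

\begin{thm}\label{thm:main}
Let $G$ be as in \eqref{eq:G}, and assume $q\neq0$ if $r_0$ is of the first
type. Then $G$ is not realizable, and it is not the absolute Galois group of
any field.
\end{thm}

In \cite[Thm.~1.1]{Q} this is stated also for the first type with $q=0$.
We have to exclude that case, because there the statement is false for every
choice of $p$, $n$ and $d$.

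\begin{prop}\label{prop:false}
Let $G$ be as in \eqref{eq:G}, with $r_0$ of the first type, $q=0$, $s=1$,
and with further relations $[x_4,x_5],[x_6,x_7],\ldots,[x_{d-1},x_d]$
{\rm(}none if $d=3${\rm)}. Then $G$ is the free pro-$p$ product of $\Z_p$ and
$(d-1)/2$ copies of $\Z_p^2$, and it is realizable.
\end{prop}

As in \cite{Q}, we prove Theorem~\ref{thm:main} in the stronger form that
$G$ is not {\sl 1-smooth}: no character $\theta$ of $G$ has the lifting
property which Kummer theory gives to the cyclotomic character
(see \S~\ref{ssec:smooth}). The argument of \cite{Q} first determines the
possible $\theta$. It then computes a minimal generating set of a subgroup
of index $p$, derives a relation in a quotient of this subgroup by commutator
calculus, with cases depending on the relative size of $n$ and $p$, and
concludes by the structure theory of Kummerian pairs.

Our proof needs none of these steps. It rests on the following observation
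(Proposition~\ref{prop:twist}). Let $\zeta$ be a root of unity of order $p$.
If $\chi,\psi\colon G\to\F_p$ have trivial cup-product, then $\psi$ lifts to
a 1-cocycle $G\to\Z_p[\zeta]$ not only for $\theta$, but also for the twisted
character $\theta\zeta^\chi$. The relation $r_0$ does not allow both lifts.
The argument treats all $n$ at once, and it also covers the characters with
$\theta(G)\not\subseteq1+4\Z_2$ for $p=2$, where \cite{Q} has a gap
(see Remark~\ref{rem:two}).

Several ingredients come from earlier work. Evaluating a relation on
1-cocycles is Labute's method \cite{La}. It was turned into an obstruction to
realizability in \cite{EQ}, and for $p$ odd it already handles the first type
with $q\neq0$ in \cite[Prop.~3.4]{Q}. Subgroups of index $p$ were used for
similar relations in \cite{BLMS}, and the character $\chi$ by which we twist
for the second type is the one whose kernel is studied in \cite{Q}.
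Smoothness, and its extension to permutation modules by Shapiro's lemma, are
due to De Clercq and Florence \cite{DF1,DF2}. Other groups have since been
shown not to be 1-smooth in \cite{Q2,BQ}. The recent preprint \cite{ETC}
announces a proof of Efrat's Elementary Type Conjecture, which describes the
finitely generated realizable groups; we make no use of it.

\bigskip

{\small
Section~\ref{sec:cocycles} constructs the twisted cocycles.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and
Proposition~\ref{prop:false} in Section~\ref{sec:false}. Statements of
\cite{Q} are numbered as in its arXiv version, and none of them is used in
the proofs.}

\section{Pro-$p$ groups and twisted cocycles}\label{sec:cocycles}

All subgroups are closed, all maps are continuous, and generation is
topological. Fix a root of unity $\zeta$ of order $p$ in an algebraic closure
of $\mathbb{Q}_p$, and put
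\[
 \calO=\Z_p[\zeta],\qquad \pi=\zeta-1.
\]
Then $\calO$ is a discrete valuation ring with uniformizer $\pi$ and residue
field $\F_p$, and $p\calO=\pi^{p-1}\calO$. For $p=2$ this reads $\calO=\Z_2$
and $\pi=-2$.

\subsection{Cocycles of pro-$p$ groups}\label{ssec:rules}

A {\sl character} of a pro-$p$ group $G$ will be a homomorphism
$\rho\colon G\to1+\pi\calO$. A {\sl $\rho$-cocycle} is a map
$c\colon G\to\calO$ such that
\[
 c(gh)=c(g)+\rho(g)c(h)\qquad\text{for all }g,h\in G.
\]
The $\rho$-cocycles form an $\calO$-module, and each of them is determined by
its values on a set of generators. Since $\rho$ is trivial on $G'$, a
$\rho$-cocycle $c$ is a homomorphism on $G'$, and so it vanishes on $G''$.
For $m\geq0$ and $n\geq1$ we have
\begin{align}
 c(g^m)&=\bigl(1+\rho(g)+\cdots+\rho(g)^{m-1}\bigr)\,c(g),\label{eq:power}\\
 \rho(gh)\,c([g,h])&=(1-\rho(h))\,c(g)-(1-\rho(g))\,c(h),\label{eq:comm}\\
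 c([g,_nh])&=(\rho(h)^{-1}-1)^{n-1}\,c([g,h]).\label{eq:iter}
\end{align}
The first formula follows by induction, and the second by applying $c$ to
$gh=hg[g,h]$. When $\rho(g)=1$ the second formula becomes
$c([g,h])=(\rho(h)^{-1}-1)c(g)$, and iterating this gives the third.

\subsection{1-smooth pro-$p$ pairs}\label{ssec:smooth}

For a homomorphism $\theta\colon G\to1+p\Z_p$, write $\Z_p(\theta)$ for
$\Z_p$ with $G$ acting through $\theta$.

\begin{defin}
The pair $(G,\theta)$ is {\sl 1-smooth} if the reduction map
\begin{equation}\label{eq:smooth}
 H^1(U,\Z_p(\theta)/p^k)\longrightarrow H^1(U,\Z_p(\theta)/p)
\end{equation}
is onto for all open subgroups $U\subseteq G$ and all $k\geq1$. The group $G$
is 1-smooth if such a $\theta$ exists.
\end{defin}

The next fact is well known (cf. \cite[\S~14]{DF1} and \cite[Thm.~4.2]{EQ}).

\begin{lem}\label{lem:galois}
A pro-$p$ group which is realizable, or which is an absolute Galois group, is
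1-smooth.
\end{lem}

\begin{proof}
Let $\K$ contain a root of unity of order $p$, and let $\theta$ be the
cyclotomic character of $G_{\K}(p)$. The group $\K(p)^\times$ is
$p$-divisible. So, if $L$ is the fixed field of $U$, Hilbert~90 identifies
\eqref{eq:smooth} with the surjection
$L^\times/(L^\times)^{p^k}\to L^\times/(L^\times)^p$.

Now suppose that the absolute Galois group of a field $\K$ is a pro-$p$
group. If the characteristic is not $p$, then $[\K(\mu_p):\K]$ is a power of
$p$ dividing $p-1$, so $\mu_p\subseteq\K$ and the previous case applies. In
characteristic $p$ the group has cohomological dimension at most 1
\cite[Ch.~II, \S~2.2]{Se}, so \eqref{eq:smooth} is onto for any $\theta$.
\end{proof}

\subsection{Twisting the character}\label{ssec:twist}

In this subsection $(G,\theta)$ is a 1-smooth pair with $G$ finitely
generated. For $\chi,\psi\in\Hom(G,\F_p)$, the equality $\chi\cup\psi=0$
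means that there is a map $\eta\colon G\to\F_p$ with
\begin{equation}\label{eq:eta}
 \eta(gh)=\eta(g)+\eta(h)+\chi(g)\psi(h)\qquad\text{for all }g,h\in G.
\end{equation}
We write $\theta\zeta^\chi$ for the character
$g\mapsto\theta(g)\zeta^{\chi(g)}$.

\begin{prop}\label{prop:twist}
If $\chi\cup\psi=0$, in particular if $\chi=0$, then there is a
$\theta\zeta^\chi$-cocycle $c\colon G\to\calO$ with $c\equiv\psi\bmod\pi$.
\end{prop}

\begin{proof}
Let $g\in G$ act on the ring $\Lambda=\Z_p[t]/(t^p-1)$ as multiplication by
$\theta(g)t^{\chi(g)}$. We claim that every 1-cocycle $G\to\Lambda/p$ lifts
to a 1-cocycle $G\to\Lambda$.

If $\chi=0$, then $\Lambda$ is a direct sum of copies of $\Z_p(\theta)$. If
$\chi\neq0$, then $G$ permutes the summands $\Z_pt^i$ transitively, so
$\Lambda$ is induced from the $\Ker(\chi)$-module $\Z_p(\theta)$. By
\eqref{eq:smooth} and Shapiro's lemma, the map
$H^1(G,\Lambda/p^k)\to H^1(G,\Lambda/p)$ is onto in both cases. Coboundaries
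lift as well, so a given 1-cocycle $G\to\Lambda/p$ lifts to $\Lambda/p^k$ for
each $k$. The sets of such lifts are finite, as $G$ is finitely generated.
Hence their inverse limit is non-empty, which is the claim.

Put $\tau=t-1$. Then $\Lambda/p=\F_p[\tau]/(\tau^p)$, and $g$ acts on it by
$(1+\tau)^{\chi(g)}$, which is $1+\chi(g)\tau$ modulo $\tau^2$. Therefore
\eqref{eq:eta} says that
\[
 g\longmapsto\psi(g)\,\tau^{p-2}+\eta(g)\,\tau^{p-1}
\]
is a 1-cocycle $G\to\Lambda/p$. Lift it to $\Lambda$ and substitute
$t=\zeta$. The result is a $\theta\zeta^\chi$-cocycle congruent to
$\pi^{p-2}\psi$ modulo $p\calO=\pi^{p-1}\calO$. Dividing it by $\pi^{p-2}$
gives $c$.
\end{proof}

The next lemma allows us to ignore most of the relation $r_0$. The first
step of its proof goes back to \cite[Prop.~6]{La}.

\begin{lem}\label{lem:split}
Split a minimal generating set of $G$ into two disjoint parts, and let $A$
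and $B$ be the subgroups they generate. If a character $\rho$ of $G$ agrees
with $\theta$ on $B$, then every $\rho$-cocycle $c$ vanishes on $A\cap BG''$.
\end{lem}

\begin{proof}
Evaluation at the $d$ given generators is an $\calO$-linear map from the
$\theta$-cocycles to $\calO^d$. It is onto modulo $\pi$ by
Proposition~\ref{prop:twist} with $\chi=0$, hence onto by Nakayama's lemma.
So there is a $\theta$-cocycle $c'$ which is zero on the generators of $A$
and equals $c$ on the generators of $B$. Then $c'=0$ on $A$, and $c'=c$ on
$B$ because $\rho=\theta$ there. Both cocycles vanish on $G''$, so $c'=c$ on
$BG''$.
\end{proof}

\section{Groups that are not realizable}\label{sec:proof}

Let $G$ be as in Theorem~\ref{thm:main}. By Lemma~\ref{lem:galois} it is
enough to assume that some pair $(G,\theta)$ is 1-smooth and to reach a
contradiction. Put $a=\theta(x_1)$. Applying $\theta$ to $r_0$ gives $a^q=1$.

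The relations lie in the Frattini subgroup of $F$, so $x_1,\ldots,x_d$
generate $G$ minimally. Let $\chi_1,\ldots,\chi_d$ be the dual basis of
$\Hom(G,\F_p)$. Then
\begin{equation}\label{eq:cup}
 \chi_1\cup\chi_1=\chi_2\cup\chi_1=0.
\end{equation}
To see this, fix $i\in\{1,2\}$ and map $F$ to the group of unitriangular
$3\times3$ matrices over $\F_p$ by
\[
 x_j\longmapsto
 \begin{pmatrix}1&\chi_i(x_j)&0\\0&1&\chi_1(x_j)\\0&0&1\end{pmatrix}.
\]
This kills $x_3,\ldots,x_d$. It also kills $[x_1,_nx_2]$ and $x_1^q$, since
the target has class 2 and exponent $p$ (exponent 4 if $p=2$). Thus it
factors through $G$, and its upper right entry satisfies \eqref{eq:eta} for
$\chi=\chi_i$ and $\psi=\chi_1$.

\subsection{Relations of the first type}\label{ssec:first}

In $F$ put $z=[x_1,_{n-1}x_2]$, $y_2=z^{-1}x_2z$ and $y_3=z^{-1}x_3$. As
$z\in F'$, the elements $x_1,y_2,y_3,x_4,\ldots,x_d$ form a basis of $F$,
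again dual to $\chi_1,\ldots,\chi_d$. From
\[
 [z,x_2][x_2,x_3]=z^{-1}x_2^{-1}z\cdot x_3^{-1}x_2x_3=[y_2,y_3]
\]
we obtain, for any value of $q$,
\begin{equation}\label{eq:subst}
 r_0=x_1^q\,[y_2,y_3][x_4,x_5]\cdots[x_{d-1},x_d]\,s.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the first type]
Consider the subgroups $A=\langle x_1\rangle$ and
$B=\langle y_2,y_3,x_4,\ldots,x_d\rangle$ of $G$. By \eqref{eq:subst} we have
$x_1^q\in A\cap BG''$.

Since $q\neq0$, the element $a\in1+p\Z_p$ is a root of unity. So either
$a=1$, and we put $\rho=\theta$; or $p=2$ and $a=-1$, and we put
$\rho=\theta\zeta^{\chi_1}$. In both cases $\rho(x_1)=1$, and $\rho=\theta$
on $B$. By \eqref{eq:cup} and Proposition~\ref{prop:twist} there is a
$\rho$-cocycle $c$ with $c(x_1)\equiv1\bmod\pi$. Then
$c(x_1^q)=q\,c(x_1)\neq0$, contrary to Lemma~\ref{lem:split}.
\end{proof}

\subsection{Relations of the second type}\label{ssec:second}

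Here we compare $\theta$ with its twist by $\chi_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for the second type]
Let $\rho$ be either $\theta$ or $\theta\zeta^{\chi_2}$. Then $\rho(x_1)=a$,
while $b=\rho(x_2)$ is $\theta(x_2)$ or $\zeta\theta(x_2)$. Observe that
\begin{equation}\label{eq:one}
 b\equiv1\bmod\pi^2\quad\text{for exactly one of the two choices of }\rho.
\end{equation}
For $p$ odd this holds because $\pi^2$ divides $p$ but not $\zeta-1$. For
$p=2$ it holds because exactly one of $\pm\theta(x_2)$ is 1 modulo 4.

For either choice, \eqref{eq:cup} and Proposition~\ref{prop:twist} give a
$\rho$-cocycle $c\equiv\chi_1\bmod\pi$. Thus $c(x_1)$ is a unit and
$c(x_2)\in\pi\calO$. By the relation $r_0$, the element $x_1^q[x_1,_nx_2]$ of
$A=\langle x_1,x_2\rangle$ also lies in $B=\langle x_3,\ldots,x_d\rangle$,
and $\rho=\theta$ on $B$. So Lemma~\ref{lem:split} and \eqref{eq:iter} give
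\begin{equation}\label{eq:key}
 c(x_1^q)+(b^{-1}-1)^{n-1}\,c([x_1,x_2])=0.
\end{equation}

Suppose that $a=1$. By \eqref{eq:power} and \eqref{eq:comm}, equation
\eqref{eq:key} reads
\[
 \bigl(q+(b^{-1}-1)^n\bigr)\,c(x_1)=0.
\]
Hence $(b^{-1}-1)^n=-q$ for both choices of $\rho$. The valuation of $b-1$
(possibly infinite) is then the same for both, contrary to \eqref{eq:one}.

Suppose that $a\neq1$, and choose $\rho$ with $b\not\equiv1\bmod\pi^2$. Since
$a^q=1$, formula \eqref{eq:power} gives $c(x_1^q)=0$. Then $c([x_1,x_2])=0$
by \eqref{eq:key}, and \eqref{eq:comm} yields
\[
 (1-b)\,c(x_1)=(1-a)\,c(x_2)\in\pi^2\calO.
\]
As $c(x_1)$ is a unit, this contradicts the choice of $\rho$.
\end{proof}

\begin{rem}\label{rem:two}
For $p=2$, only characters with values in $1+4\Z_2$ are examined in
\cite{Q}. The proof of \cite[Cor.~3.7]{Q} reduces to these by asserting that
a field contains $\sqrt{-1}$ if each of its quadratic extensions lies in a
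cyclic extension of degree 4. The field $\F_3$ shows that this is not so.
The proofs above allow any $\theta\colon G\to\Z_2^\times$.
\end{rem}

\section{Realizable groups in the first family}\label{sec:false}

By a theorem of Snopce and Zalesskii \cite[Thm.~1.2]{SZ}, the pro-$p$
completion of the right-angled Artin group of a finite graph is realizable
if, and only if, no induced subgraph is a square or a path on four vertices.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
By \eqref{eq:subst}, in the basis of \S~\ref{ssec:first} the group has the
presentation
\[
 G=\langle\:x_1,y_2,y_3,x_4,\ldots,x_d\:\mid\:
 [y_2,y_3],[x_4,x_5],\ldots,[x_{d-1},x_d]\:\rangle.
\]
This is the stated free pro-$p$ product. It is the right-angled Artin
pro-$p$ group of the graph made of one isolated vertex and $(d-1)/2$ disjoint
edges, so it is realizable.
\end{proof}

\begin{rem}
These groups are even absolute Galois groups. The factors $\Z_p$ and $\Z_p^2$
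are absolute Galois groups of algebraic extensions of
$\mathbb{C}((X))((Y))$. A free profinite product of finitely many absolute
Galois groups is again one \cite{Ko}; let $\Gamma$ be the free profinite
product of the factors of $G$. A Sylow pro-$p$ subgroup of $\Gamma$ contains
a conjugate of each factor, and this defines a homomorphism $G\to\Gamma$. Its
composite with the projection $\Gamma\to G$ induces the identity on $G/G'$.
The composite is therefore onto, and so bijective, as $G$ is finitely
generated. Thus $G$ is isomorphic to a closed subgroup of $\Gamma$.
\end{rem}

\begin{rem}
In \cite{Q} the excluded case is derived from Proposition~3.6, which concerns
a subgroup $U$ of index $p$ and a normal subgroup $N$ of $U$. The dimension
count in its proof presupposes that a normal generator of $N$ which is
redundant as a generator of $U$ is also redundant as a normal generator of
$N$, and this need not be so. Proposition~\ref{prop:false} shows that no
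restriction on $p$, $n$ or $d$ can save that case. We do not claim that all
groups of the first type with $q=0$ are realizable.
\end{rem}

\end{document}
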